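# A Short Proof of the Rate Region of Multi-user Lattice Coding for the Multiple-Access Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Lin, Su and Poor showed that nested lattice codes, a one-to-one relay mapper and a $K$-stage coset decoder achieve the dynamic decode and forward (DDF) rate region of Gaussian codebooks on the multi-antenna multiple-access relay channel (MARC). This paper gives a short, self-contained proof of their theorem. We label the cosets of each code by integer residues that do not depend on the random lattice. Every coset can then be averaged separately, and no average over relay mappers is needed. One counting estimate controls both the decoding errors and the shaping lattices, and one threshold event accounts for all stages of the decoder. The conclusion is slightly stronger than the original one: the relay mapper may be prescribed in advance, and may be linear.

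## I. Introduction

A relay shared by several users can improve the rates and the reliability of all of them. The basic model for this situation is the MARC [2], [3]. Under the DDF protocol [4], a half-duplex relay listens until it can decode the users' messages, and then transmits alongside the users. The classical rate region of this protocol is obtained with unstructured Gaussian codebooks.

Structured codes with the same performance were first found for simpler channels. Erez and Zamir [5] achieved the capacity of the Gaussian channel with dithered nested lattice codes, building on the averaging method of Loeliger [6]. Extensions to multi-antenna and multiple-access channels appeared in [7] and [8]. For the MARC, Lee, Lin, Su and Poor [1] introduced one-to-one relay-mapper aided multiuser lattice coding (O-MLC). Their main result [1, Theorem 1] is that O-MLC with a $K$-stage coset decoder achieves the whole DDF region of Gaussian codebooks.

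The difficulty is that the destination does not search a product of lattices. Each vector of user messages selects just one coset of the relay's code, and a union bound over the relay's entire coding lattice loses too much rate. The proof in [1] recovers this loss by averaging over all mappers, using differential mappers and balanced sets of mapped codebooks. A second average, over the lattices, is split into cases. The shaping lattices and the effective noise are handled by reference to [7]–[9]. The decoder is then analyzed by an induction over its stages and a sequence of $K!-1$ pairwise comparisons.

Our proof rests on three observations.

1. If cosets are labeled by residues of their integer coordinates, then each coset is a random subset of a fixed grid. Its mean density can be read off directly, so the mapper can stay fixed.
2. The same count, applied to the zero label, shows that the shaping lattices are good. The dithered inputs may then be replaced by Gaussian inputs at a subexponential cost.
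3. Outside one threshold event, the decoding tree contains a correct path and a simple test identifies the message. Optimality of maximum-likelihood (ML) decoding then takes care of the final selection.

Several ingredients come from earlier work. The count in Lemma 1 is Loeliger's argument [6], applied to a residue class. The use of Jensen's inequality in Lemma 2 is due to Ordentlich, Regev and Weiss [10], and was applied to Voronoi regions by Ordentlich [11]. The doubling argument in that lemma is classical; see [12]. Comparison of a dither density with a Gaussian density goes back to [5] and [7], and genie-aided analysis of successive decoding is used in [13]. Closest in purpose is the simplified existence proof of Ordentlich and Erez [14], which uses a different nested ensemble and involves no relay mapper. Our contribution is the coset-by-coset average and the short argument built on it. All lattice estimates that we need are proved below. The results of [1] on modulo-sum mappers and on the diversity-multiplexing tradeoff are not treated.

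Section II describes the channel and Section III the coding scheme. Section IV proves the theorem, and Section V concludes. The two lemmas are proved in the Appendix.

## II. System Model

There are $K$ users with $M_u$ antennas each, a relay with $M_r$ antennas, and a destination with $N$ antennas. The relay is called transmitter $K+1$. A block consists of $L$ slots of $T$ channel uses. The relay listens during the first $\ell_1$ slots and transmits during the others. The channel matrices, $L$ and $\ell_1$ are fixed and known to the receivers, and $T\to\infty$. In real form,

$$
\mathbf y_{relay}=\sum_{i=1}^{K}\mathbf H^r_i\mathbf x_i+\mathbf n_{relay},\qquad
\mathbf y_{dst}=\sum_{i=1}^{K+1}\mathbf H^d_i\mathbf x_i+\mathbf n_{dst}.
\tag{1}
$$

Here $\mathbf x_i\in\mathbb R^{n_i}$, where $n_i=2M_uLT$ for $i\le K$ and $n_{K+1}=2M_rLT$. The noise entries are independent $\mathcal N(0,1/2)$ variables, and the power constraint is $\mathbb E|\mathbf x_i|^2\le n_i/2$.

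Each matrix in (1) is block diagonal, with one block per channel use. The block is the real form of the corresponding complex channel matrix, scaled for the signal-to-noise ratio. The exceptions are that the blocks of $\mathbf H^r_i$ are zero after time $\ell_1T$, and those of $\mathbf H^d_{K+1}$ are zero up to that time.

For a set $A$ of transmitters, $\mathbf H^A_{relay}$ and $\mathbf H^A_{dst}$ denote the matrices with indices in $A$, placed side by side. Likewise, $\mathbf x_A$ stacks the vectors $\mathbf x_i$, $i\in A$. For any such matrix $\mathbf H$, put

$$
R_{unG}(\mathbf H)=\tfrac12\log\det(\mathbf I+\mathbf H^{\mathsf T}\mathbf H).
$$

By the block structure, neither $R_{unG}(\mathbf H)/(LT)$ nor the operator norm $\|\mathbf H\|$ depends on $T$.

*Notation.* The logarithm $\log$ has base 2. A lattice $\Lambda\subset\mathbb R^n$ has Voronoi region $\mathcal V_\Lambda$ of volume $V_f(\Lambda)$. Its second moment is $\sigma^2(\Lambda)=\mathbb E|\mathbf x|^2/n$, for $\mathbf x$ uniform on $\mathcal V_\Lambda$. For even $m$, the ball $\mathcal B_m(t)=\{\mathbf x\in\mathbb R^m:|\mathbf x|^2\le tm/2\}$ has volume $(\pi tm/2)^{m/2}/(m/2)!$. Stirling's bounds therefore give

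$$
\frac{(\pi et)^{m/2}}{2m}\le\operatorname{vol}\mathcal B_m(t)\le(\pi et)^{m/2}.
\tag{2}
$$

## III. Relay-Mapper Aided Multiuser Lattice Coding

The scheme is that of [1]. We add only an explicit labeling of the cosets.

### A. Nested Lattice Codebooks

For each transmitter $i$, fix a sublattice $\Gamma_i\subseteq\mathbb Z^{n_i}$ of finite index $J_i$. The messages of transmitter $i$ are the elements of the group $W_i=\mathbb Z^{n_i}/\Gamma_i$.

**Definition 1 (Labeled nested lattice code).** Let $p>\max_iJ_i$ be a prime, let $C_i$ be an $(n_i,k_i)$ linear code over $\mathbb Z_p$ with $1\le k_i<n_i$, and let $\gamma_i>0$. The coding and shaping lattices are

$$
\Lambda_{C_i}=\{\gamma_i\mathbf z:\ \mathbf z\in\mathbb Z^{n_i},\ \mathbf z\bmod p\in C_i\},\qquad
\Lambda_{S_i}=\Lambda_{C_i}\cap\gamma_i\Gamma_i .
$$

The *label* of $\gamma_i\mathbf z\in\Lambda_{C_i}$ is the class of $\mathbf z$ in $W_i$. The set of points with label $a$ is denoted by $\Lambda_i(a)$.

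The label map is a homomorphism with kernel $\Lambda_{S_i}$. It is onto, because $\gamma_ip\mathbb Z^{n_i}\subset\Lambda_{C_i}$ and multiplication by $p$ permutes $W_i$. Hence the sets $\Lambda_i(a)$ are the $J_i$ cosets of $\Lambda_{S_i}$ in $\Lambda_{C_i}$, and

$$
V_f(\Lambda_{S_i})=J_i\,p^{\,n_i-k_i}\gamma_i^{n_i}.
\tag{3}
$$

If $\Gamma_i=\tau_i\mathbb Z^{n_i}$, then $\Lambda_{S_i}=\tau_i\Lambda_{C_i}$, since $\tau_i$ is invertible modulo $p$. This is the self-similar code of [1, Definition 1]. The choice $\Gamma_i=J_i\mathbb Z\times\mathbb Z^{n_i-1}$ gives any codebook size, so rates with no integer nesting ratio are covered too.

### B. Relay Mappers

**Definition 2 (One-to-one mapper).** Let $W=W_1\times\cdots\times W_K$ and $J_{K+1}=J_1\cdots J_K$. A one-to-one mapper is a bijection $\psi:W\to W_{K+1}$. For $\mathbf v\in W$ we write $v_{K+1}=\psi(\mathbf v)$.

Through the labels, $\psi$ is a bijection from the users' joint codebook to the relay's codebook, as required in [1, Definition 2].

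### C. Encoders and the $K$-stage Coset Decoder

The users' message vector $\mathbf w$ is uniform on $W$. The dithers $\mathbf u_i$ are independent, uniform on $\mathcal V_{\Lambda_{S_i}}$, and known to the receivers. To send the label $a$, transmitter $i$ sends

$$
\mathbf x_i(a)=(\mathbf c-\mathbf u_i)\bmod\Lambda_{S_i},\qquad \mathbf c\in\Lambda_i(a).
$$

User $i$ sends $w_i$, and the relay sends the image under $\psi$ of its estimate of $\mathbf w$. For every $a$, the signal $\mathbf x_i(a)$ is uniform on $\mathcal V_{\Lambda_{S_i}}$. The relay's dither is independent of its estimate, so all power constraints hold when $\sigma^2(\Lambda_{S_i})=1/2$.

Fix a receiver, with observation $\mathbf y$, noise $\mathbf n$ and channel matrices $\mathbf H_i$. Fix also a nonempty set $S\subseteq\{1,\dots,K\}$ of users still to be decoded. Let $A=S$ at the relay and $A=S\cup\{K+1\}$ at the destination. Write $\mathbf H=\mathbf H^A$ and $m=\sum_{i\in A}n_i$. The minimum mean-square error decision-feedback filters [7] are given by

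$$
\mathbf B^{\mathsf T}\mathbf B=\mathbf I_m+\mathbf H^{\mathsf T}\mathbf H,\qquad \mathbf F=\mathbf B^{-\mathsf T}\mathbf H^{\mathsf T},
$$

with $\mathbf B$ square. The coset metric of $\mathbf v\in W$ is

$$
\mathrm M_S(\mathbf v)=\min_{\mathbf c\in\prod_{i\in A}\Lambda_i(v_i)}
\Big|\,\mathbf F\Big(\mathbf y-\sum_{i\le K,\ i\notin S}\mathbf H_i\mathbf x_i(v_i)\Big)+\mathbf B(\mathbf u_A-\mathbf c)\Big|.
\tag{4}
$$

Both receivers run the following algorithm, which is [1, Table II].

- **Step A (Tree).** At the root, $S=\{1,\dots,K\}$. A node with remaining set $S$, $|S|>1$, has one child for each $i\in S$. That child has remaining set $S\setminus\{i\}$.
- **Step B (Candidates).** Each node inherits estimates for the users outside $S$. It outputs a vector $\mathbf v$ that minimizes $\mathrm M_S$ among the vectors agreeing with these estimates. Its child $i$ inherits the same estimates together with $v_i$.
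- **Step C (Selection).** Among the outputs of the $K!$ leaves, the receiver selects one that minimizes $|\mathbf y-\sum_i\mathbf H_i\mathbf x_i(v_i)|$. The sum is over all transmitters that it hears.

## IV. Performance Analysis

The error probability below is averaged over the messages, the dithers and the noise.

**Theorem 1.** *Suppose that, for every nonempty $S\subseteq\{1,\dots,K\}$, the rates $R_1,\dots,R_K$ satisfy*

$$
\sum_{i\in S}R_i<\frac1{LT}R_{unG}\big(\mathbf H_{relay}^{S}\big)
\quad\text{and}\quad
\sum_{i\in S}R_i<\frac1{LT}R_{unG}\big(\mathbf H_{dst}^{S\cup\{K+1\}}\big).
\tag{5}
$$

*For each $T$, prescribe any sublattices $\Gamma_i$ and any one-to-one mapper $\psi$, with $(\log J_i)/(LT)\to R_i$ for $i\le K$. Then there are codes as in Definition 1, with $\sigma^2(\Lambda_{S_i})=1/2$ for all $i$, for which the error probability of O-MLC under $K$-stage coset decoding tends to zero as $T\to\infty$.*

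If the relay stays silent ($\ell_1=L$), the first condition in (5) and the relay's decoder can be omitted throughout.

*Proof.* We reduce all errors to one event, bound its probability for Gaussian inputs, choose the lattices, and return to the actual inputs.

**1) One threshold event.** In this part the lattices are arbitrary. We study the ideal system, in which the relay sends the correct label $\psi(\mathbf w)$, and write $\mathbf x_i=\mathbf x_i(w_i)$. The real system errs only if one of the two receivers errs in the ideal system.

Fix a receiver and a set $S$, and define the effective noise

$$
\tilde{\mathbf n}=\mathbf F(\mathbf H\mathbf x_A+\mathbf n)-\mathbf B\mathbf x_A=\mathbf B^{-\mathsf T}(\mathbf H^{\mathsf T}\mathbf n-\mathbf x_A).
\tag{6}
$$

Since $\mathbf x_i+\mathbf u_i\in\Lambda_i(w_i)$, we may substitute $\mathbf c=\mathbf x_A+\mathbf u_A+\mathbf d$ in (4). If $\mathbf v$ agrees with $\mathbf w$ outside $S$, this gives

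$$
\mathrm M_S(\mathbf v)=\min\Big\{|\tilde{\mathbf n}-\mathbf B\mathbf d|:\ \mathbf d\in\prod_{i\in A}\Lambda_i(v_i-w_i)\Big\}.
\tag{7}
$$

Let $\mathcal D_S$ be the union of the products in (7) over all $\mathbf v$ that differ from $\mathbf w$ exactly on $S$. There are at most $\prod_{i\in S}J_i$ such products. Because $\psi$ is one-to-one, all their labels $v_i-w_i$, $i\in A$, are nonzero.

Let $\beta>0$ be a constant to be chosen, and put $\rho_S=\sqrt{(1+\beta)m/2}$. Let $\mathcal E$ be the event that, for some receiver and some $S$,

$$
|\tilde{\mathbf n}|>\rho_S\qquad\text{or}\qquad|\tilde{\mathbf n}-\mathbf B\mathbf d|\le\rho_S\ \text{ for some }\mathbf d\in\mathcal D_S .
\tag{8}
$$

Outside $\mathcal E$, (7) shows that at both receivers and for every $S$,

$$
\mathrm M_S(\mathbf w)\le\rho_S,\qquad
\mathrm M_S(\mathbf v)>\rho_S\ \text{ if $\mathbf v$ differs from $\mathbf w$ exactly on $S$.}
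\tag{9}
$$

This has two consequences.

First, a node whose inherited estimates are correct outputs a vector with $v_i=w_i$ for some $i\in S$. If the node is a leaf, its output is $\mathbf w$. Otherwise its child $i$ again inherits correct estimates. Descending from the root, we find a leaf that outputs $\mathbf w$.

Second, $\mathbf w$ is the only vector $\mathbf v$ with $\mathrm M_S(\mathbf v)\le\rho_S$ for all $S$. The rule that looks for such a vector thus errs with probability at most $P(\mathcal E)$. The same bound holds for the optimal rule, ML decoding, which minimizes the distance of Step C over all of $W$. Resolve its ties in favor of the output of Step C. Then Step C is correct whenever some leaf outputs $\mathbf w$ and ML decoding is correct.

Each receiver therefore errs with probability at most $2P(\mathcal E)$, and the error probability of the real system satisfies

$$
P_e\le4P(\mathcal E).
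\tag{10}
$$

**2) Gaussian inputs.** Draw each $C_i$ independently and uniformly from all $(n_i,k_i)$ codes over $\mathbb Z_p$. Use (3) to choose $\gamma_i$ so that $V_f(\Lambda_{S_i})=(\pi e)^{n_i/2}$. The following estimate, in which $T$ is fixed, is proved in Appendix A.

**Lemma 1.** *Fix a nonempty set $A$ of transmitters, labels $a_i\in W_i$, and an ellipsoid $\mathcal R\subset\mathbb R^m$, where $m=\sum_{i\in A}n_i$. Then*

$$
\limsup_{p\to\infty}\ \mathbb E\,\#\Big(\mathcal R\cap\prod_{i\in A}\big(\Lambda_i(a_i)\setminus\{\mathbf 0\}\big)\Big)\le\frac{\operatorname{vol}\mathcal R}{(\pi e)^{m/2}}.
$$

To leave room for a later rescaling, let $\mathcal E^+$ be the event (8) with its second $\rho_S$ replaced by $(1+\beta)\rho_S$. Through (6), this event is determined by the lattices, the message, the inputs $\mathbf x_i$ and the noise. It makes sense for arbitrary real inputs. Let $Q$ be the law under which the input entries are independent $\mathcal N(0,1/2)$ variables, independent of everything else.

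Under $Q$, the vector $\tilde{\mathbf n}$ is Gaussian and independent of the lattices and of $\mathbf w$. Its covariance is $\frac12\mathbf B^{-\mathsf T}(\mathbf H^{\mathsf T}\mathbf H+\mathbf I)\mathbf B^{-1}=\frac12\mathbf I$. The Chernoff bound gives

$$
Q(|\tilde{\mathbf n}|>\rho_S)\le\big((1+\beta)e^{-\beta}\big)^{m/2}.
\tag{11}
$$

Given $\tilde{\mathbf n}$, the points $\mathbf d$ with $|\tilde{\mathbf n}-\mathbf B\mathbf d|\le(1+\beta)\rho_S$ form an ellipsoid $\mathcal R$. By (2), its volume is at most $(\pi e(1+\beta)^3)^{m/2}/|\det\mathbf B|$, and $|\det\mathbf B|=2^{R_{unG}(\mathbf H)}$. Condition on $(\tilde{\mathbf n},\mathbf w)$, whose law does not depend on $p$, and apply Lemma 1 to each product in $\mathcal D_S$. The conditional probabilities are at most one, so the reverse Fatou lemma yields

$$
\limsup_{p\to\infty}Q(\mathcal D_S\cap\mathcal R\ne\emptyset)\le(1+\beta)^{3m/2}\,2^{-R_{unG}(\mathbf H)}\prod_{i\in S}J_i .
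\tag{12}
$$

The dimension $m$ is proportional to $T$, and the inequalities (5) are strict. We can thus fix $\beta$ so small that (11) and (12) decay exponentially in $T$, for both receivers and all $S$. By the union bound, there is a constant $\kappa>0$ such that, for all large $T$ and all sufficiently large $p$ (depending on $T$),

$$
Q(\mathcal E^+)\le e^{-2\kappa T}.
\tag{13}
$$

**3) Choice of the lattices.** Put $\delta=T^{-1/2}$ and $\mathcal B_i=\mathcal B_{n_i}(1+\delta)$. Let $\eta_i$ be the fraction of the volume of $\mathcal V_{\Lambda_{S_i}}$ that lies outside $\mathcal B_i$. Appendix B derives the next lemma from Lemma 1.

**Lemma 2.** *We have $\limsup_{p\to\infty}\mathbb E\,\eta_i\le2n_i(1+\delta)^{-n_i/2}$. Moreover, if $\eta_i<1/2$, then*

$$
1\le2\sigma^2(\Lambda_{S_i})\le(1+\delta)(1+3\eta_i).
$$

For each $T$, take $p$ large enough. By (13) and Lemma 2, the mean of

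$$
e^{\kappa T}\,Q(\mathcal E^+\mid C_1,\dots,C_{K+1})+\sum_i\eta_i
$$

then tends to zero as $T\to\infty$. Fix codes for which this quantity is at most its mean. From now on $Q$ refers to these codes, so that $Q(\mathcal E^+)\le e^{-\kappa T}$ for large $T$, and $\eta_i\to0$.

Now multiply $\gamma_i$ by $\alpha_i=(2\sigma^2(\Lambda_{S_i}))^{-1/2}$, which makes each second moment exactly $1/2$. By Lemma 2, $\alpha_i\le1$ for large $T$, and $\alpha_i\to1$. The rescaled lattices are the ones we use.

For large $T$, the event $\mathcal E$ for the rescaled lattices is contained in the event $\mathcal E^+$ for the unscaled ones. Indeed, suppose that $|\tilde{\mathbf n}|\le\rho_S$, and that a rescaled point $\mathbf d'$ satisfies $|\tilde{\mathbf n}-\mathbf B\mathbf d'|\le\rho_S$. Then $|\mathbf d'|\le|\mathbf B\mathbf d'|\le2\rho_S$. Since $\|\mathbf B\|$ does not depend on $T$, the corresponding unscaled point $\mathbf d$ satisfies

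$$
|\mathbf B(\mathbf d-\mathbf d')|\le2\rho_S\|\mathbf B\|\max_i(\alpha_i^{-1}-1)\le\beta\rho_S .
$$

**4) The actual inputs.** In the ideal system, the inputs are independent of one another, of $\mathbf w$ and of the noise. The input $\mathbf x_i$ is uniform on the rescaled Voronoi region. It lies outside $\mathcal B_i$ with probability at most $\eta_i$, and its density is at most $\alpha_i^{-n_i}(\pi e)^{-n_i/2}$. On $\mathcal B_i$, its density under $Q$ is

$$
\pi^{-n_i/2}e^{-|\mathbf x_i|^2}\ge(\pi e)^{-n_i/2}e^{-\delta n_i/2}.
$$

The ratio of the two densities on $\mathcal B_i$ is therefore at most $\alpha_i^{-n_i}e^{\delta n_i/2}=e^{o(T)}$. Consequently,

$$
P(\mathcal E)\le\sum_i\eta_i+e^{o(T)}Q(\mathcal E^+)\le\sum_i\eta_i+e^{o(T)-\kappa T}\longrightarrow0 .
$$

Together with (10), this proves the theorem. ∎

In [1], linear mappers are adopted for the simulations as a practical but suboptimal choice. Since our mapper is arbitrary, linearity costs no rate.

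**Corollary 1.** *The region (5) is achievable with a mapper that is a group isomorphism. Every minimization in Step B is then a closest-point search in a translate of a lattice.*

*Proof.* For $i\le K$, take $J_i=\lceil2^{LTR_i}\rceil$ and $\Gamma_i=J_i\mathbb Z\times\mathbb Z^{n_i-1}$. For large $T$, take $\Gamma_{K+1}=J_1\mathbb Z\times\cdots\times J_K\mathbb Z\times\mathbb Z^{n_{K+1}-K}$. Let $\psi$ concatenate the labels, and apply Theorem 1. The labels allowed at a node form a coset of a subgroup of $\prod_{i\in A}W_i$. The preimage of this coset under the label map is a translate of a lattice. ∎

## V. Conclusion

We have given an elementary proof that O-MLC with $K$-stage coset decoding achieves the DDF rate region of Gaussian codebooks on the multi-antenna MARC. Labeling cosets by integer residues removes the mapper ensemble from the analysis, and one first-moment estimate then serves for both coding and shaping. For any prescribed one-to-one mapper, including a linear one, suitable lattices exist.

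## Appendix

### A. Proof of Lemma 1

By (3) and the choice of $\gamma_i$, we have $\gamma_i\to0$ and $\gamma_ip\to\infty$ as $p\to\infty$. Represent each label $a_i$ by an integer vector. Every point being counted lies in the grid

$$
G=\prod_{i\in A}\gamma_i(a_i+\Gamma_i),
$$

which does not depend on the codes. The cells of $G$ have volume $\prod_iJ_i\gamma_i^{n_i}$ and diameter tending to zero. Hence

$$
\#(G\cap\mathcal R)=(1+o(1))\,\frac{\operatorname{vol}\mathcal R}{\prod_iJ_i\gamma_i^{n_i}} .
$$

Consider a point $(\gamma_i\mathbf z_i)_{i\in A}$ of $G\cap\mathcal R$ with every $\mathbf z_i\ne\mathbf 0$. Since $\mathcal R$ is bounded and $\gamma_ip\to\infty$, for large $p$ all entries of $\mathbf z_i$ are smaller than $p$ in absolute value. Thus $\mathbf z_i\bmod p$ is nonzero. By symmetry it belongs to $C_i$ with probability

$$
\frac{p^{k_i}-1}{p^{n_i}-1}\le p^{k_i-n_i},
$$

independently for different $i$. By (3), the expected count is at most $(1+o(1))\operatorname{vol}\mathcal R/\prod_iV_f(\Lambda_{S_i})$, and the denominator equals $(\pi e)^{m/2}$. ∎

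### B. Proof of Lemma 2

Drop the index $i$. Write $\Lambda$ for the shaping lattice, $V=(\pi e)^{n/2}$ for its fundamental volume, and $b=\operatorname{vol}\mathcal B$. Each point of $\mathcal V_\Lambda$ is a shortest point of its coset. The image $\bar{\mathcal B}$ of $\mathcal B$ in the torus $\mathbb R^n/\Lambda$ therefore has volume $\operatorname{vol}(\mathcal V_\Lambda\cap\mathcal B)=(1-\eta)V$. Weighting each point of $\mathcal B$ by the reciprocal of the number of points of $\mathcal B$ in its coset gives

$$
(1-\eta)V=\int_{\mathcal B}\frac{d\mathbf x}{1+\nu(\mathbf x)},\qquad
\nu(\mathbf x)=\#\big((\mathcal B-\mathbf x)\cap(\Lambda\setminus\{\mathbf 0\})\big).
$$

Lemma 1 with the zero label shows that $\limsup_p\mathbb E\,\nu(\mathbf x)\le b/V$. By Jensen's inequality and Fatou's lemma,

$$
\liminf_{p\to\infty}\mathbb E\,(1-\eta)V\ge\frac{b}{1+b/V}.
$$

Hence $\limsup_p\mathbb E\,\eta\le V/(V+b)\le V/b$, and (2) gives the first claim.

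Now suppose that $\eta<1/2$, and let $r$ be the radius of $\mathcal B$. The set $\bar{\mathcal B}$ fills more than half of the torus, so it meets $\mathbf x-\bar{\mathcal B}$ for every $\mathbf x$. Every coset thus contains a sum of two points of $\mathcal B$, and all points of $\mathcal V_\Lambda$ have norm at most $2r$. It follows that

$$
n\sigma^2(\Lambda)\le(1-\eta)r^2+4\eta r^2=(1+3\eta)(1+\delta)\,n/2 .
$$

Finally, the uniform law on $\mathcal V_\Lambda$ has differential entropy $\log V$. The Gaussian maximum-entropy bound gives $\log V\le\frac n2\log(2\pi e\sigma^2(\Lambda))$, that is, $2\sigma^2(\Lambda)\ge1$. ∎
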